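\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[osf,sc]{mathpazo}

\newcommand{\kinf}{k(\mspace{-2.5mu}(t^{-1})\mspace{-2.5mu})}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Reg}{Reg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The unit theorem by truncation]
 {The unit theorem for Drinfeld modules by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Taelman's Dirichlet unit theorem for Drinfeld
modules. Truncating a Laurent series shows that, modulo a lattice, the
exponential map agrees everywhere with a bijective isometry. This reduces all
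assertions of the theorem at once to the trivial case of rank zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Dirichlet's unit theorem can be read as a property of the exponential function.
For a number field $F$ with ring of integers $O_F$, it says that
\[
	\{\, x \in F\otimes_{\mathbf Q}\mathbf R \;:\;
	\mathrm{Tr}(x)=0,\ \exp(x)\in O_F^\times \,\}
\]
is a lattice in the hyperplane of trace zero. The integral points of a Drinfeld
module of positive rank do not form a finitely generated module \cite{Poonen},
but Taelman \cite{Taelman10} discovered that the theorem carries over in this
form, together with the finiteness of a class module.

The shortest proofs we know are Taelman's later one \cite[\S 1]{Taelman12} and
Demeslay's variant \cite[Prop.~2.6]{Demeslay}. Like the original, they have two
stages. First the exponential is shown to be invertible near zero, for which
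Taelman invokes the non-archimedean implicit function theorem. Then
discreteness, finiteness and co-compactness are each deduced from this local
statement. The recent generalization by Caruso, Gazda and Lucas \cite{CGL} also
starts from a local inverse, while Gazda \cite{Gazda} recovers the theorem from
a finiteness result for $A$-motives.

The proof given here has no passage from local to global. We erase from the
Laurent series $x-\exp(x)$ all terms of degree at least $-N$. For large $N$ what
remains is a contraction $S$ of the \emph{whole} space, so that $1-S$ is a
bijective isometry. The erased terms lie in a lattice containing the integral
points with finite index, and the theorem can be read off.

The ingredients are not new. The estimate for the exponential near zero
underlies the earlier direct proofs, and our coordinates are those of
\cite[\S 2.1]{Demeslay} and \cite[\S 2.3]{ATR}. Cutting off a perturbation to
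make it globally small is a classical device, familiar from the
Hartman--Grobman theorem (\emph{see e.g.}\ \cite{Pugh}). Our contribution is to
use a cut-off that is additive and is invisible modulo a lattice.

Section \ref{statement} recalls the theorem, and section \ref{proof} proves it
and compares the argument with the earlier ones. The last two sections are not
needed for the proof. They illustrate it on the Carlitz module and use it to
find the valuation of the regulator.

\section{Statement}\label{statement}

Fix a field $k$ with $q$ elements and an extension $K/k(t)$ of finite degree
$d$, not necessarily separable. Let $R\subset K$ be the ring of elements
integral over $k[t]$. It is finite over $k[t]$ \cite[Cor.~13.13]{Eisenbud},
hence free of rank $d$.

Let $E$ be the Drinfeld module over $R$ given by
\[
	\varphi_t(X) = tX + a_1X^q+\cdots+a_nX^{q^n},
	\qquad a_i\in R,\quad n\geq 0.
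\]
Bad reduction is allowed. If $A$ is an $R$-algebra, then $E(A)$ and $\Lie_E(A)$
stand for the $k$-vector space $A$, with $t$ acting by $\varphi_t$ and by
multiplication respectively. Let $G$ be the Galois group of a separable closure
$\kinf^\sep$ of $\kinf$, and write
\[
	K_\infty = K\otimes_{k(t)}\kinf, \qquad
	K_\infty^\sep = K\otimes_{k(t)}\kinf^\sep .
\]

The exponential of $E$ is the power series
\[
	\exp_E(X) = X + e_1X^q + e_2X^{q^2}+\cdots, \qquad e_i\in K,
\]
determined by $\exp_E(tX)=\varphi_t(\exp_E(X))$. Two classical facts go into the
formulation of the theorem. By \cite[\S 3]{Drinfeld}, the series converges
everywhere and defines a surjective $k[t]$-linear $G$-map
$\Lie_E(K_\infty^\sep)\to E(K_\infty^\sep)$, whose kernel we call $\Lambda_E$.
By \cite[X, \S 1, Prop.~1]{Serre}, we have $\HH^1(G,\kinf^\sep)=0$, and hence
$\HH^1(G,K_\infty^\sep)=0$. Galois cohomology therefore gives an exact sequence
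\begin{equation}\label{cohom}
	\Lie_E(K_\infty) \xrightarrow{\ \exp_E\ } E(K_\infty)
	\longrightarrow \HH^1(G,\Lambda_E) \longrightarrow 0 .
\end{equation}
From now on $\exp_E$ denotes the map on $K_\infty$.

\begin{theorem}[{Taelman \cite[Thm.~1]{Taelman10}}]\label{main}
The map $E(R)\to\HH^1(G,\Lambda_E)$ has finite cokernel $H$. The
sub-$k[t]$-module $U=\exp_E^{-1}(E(R))$ of $\Lie_E(K_\infty)$ is discrete and
co-compact.
\end{theorem}

\begin{corollary}\label{fg}
The $k[t]$-module $U$ is free of rank $d$, and the map
$E(R)\to\HH^1(G,\Lambda_E)$ has finitely generated kernel.
\end{corollary}

That $U$ is a sub-module is clear, since $\exp_E$ is $k[t]$-linear. In the proof
of the theorem, the sequence \eqref{cohom} serves only to identify
\[
	H = K_\infty/(\exp_E(K_\infty)+R).
\]

\section{Proof}\label{proof}

A basis of $R$ identifies $R\subset K_\infty$ with $k[t]^d\subset\kinf^d$. Thus
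an element $x\in K_\infty$ is a Laurent series in $t^{-1}$ with coefficients in
$k^d$. The topology is defined by the complete ultrametric norm
$\|x\|=q^{\deg x}$, where $\deg$ is the degree in $t$.

Near zero we have the usual estimate for a convergent power series,
\begin{equation}\label{tangent}
	\|x-\exp_E(x)\| = O(\|x\|^2).
\end{equation}
Indeed, by bilinearity $\|xy\|\leq c\|x\|\|y\|$ for some constant $c$, so
$\|e_ix^{q^i}\|\leq\|e_i\|(c\|x\|)^{q^i}$, and the $e_i$ are bounded because
$\exp_E(1)$ converges.

\begin{lemma}\label{truncation}
There are an integer $N\geq 0$ and an additive bijective isometry
$T\colon K_\infty\to K_\infty$ such that
\[
	\exp_E(x)\equiv T(x) \pmod{t^{-N}R}
	\qquad\text{for all } x\in K_\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{tangent}, choose $N\geq 0$ such that $\|x-\exp_E(x)\|\leq\|x\|/q$
whenever $\|x\|<q^{-N}$. Let $S(x)$ be the series $x-\exp_E(x)$ with its terms
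of degree $\geq -N$ erased. The map $S$ is additive, and
\[
	\|S(x)\|\leq\|x\|/q \qquad\text{for all } x\in K_\infty .
\]
For $\|x\|<q^{-N}$ this holds because erasing terms does not increase the norm,
and for $\|x\|\geq q^{-N}$ it holds because $\|S(x)\|\leq q^{-N-1}$. So $T=1-S$
is an isometry, with inverse $1+S+S^2+\cdots$. Finally, $T(x)-\exp_E(x)$ is the
sum of the erased terms, which lies in $t^{-N}R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $D=t^{-N}R=t^{-N}k[t]^d$ is discrete and co-compact in $\kinf^d$, and
$D/R$ is finite. The lemma gives
\[
	\exp_E(K_\infty)+D = K_\infty
	\qquad\text{and}\qquad
	\exp_E^{-1}(D)=T^{-1}(D).
\]
By the first equality $H$ is a quotient of $D/R$, so it is finite. By the
second, $\exp_E^{-1}(D)$ is discrete and co-compact. Its subgroup $U$ has finite
index, being the kernel of $\exp_E\colon\exp_E^{-1}(D)\to D/R$, so $U$ is
discrete and co-compact as well.
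\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
This deduction is standard. Being co-compact, $U$ contains a $\kinf$-basis of
$K_\infty$. Let $U_0$ be the $k[t]$-span of this basis. Then $U/U_0$ is a
discrete subgroup of the compact group $K_\infty/U_0$, hence finite. As $U$ is
torsion-free, it is free of rank $d$. By \eqref{cohom}, the kernel in question
is $\exp_E(U)$.
\end{proof}

\begin{remark}
The proof in \cite[\S 1]{Taelman12} is also brief in print, since it quotes its
analytic input and leaves the topology to the reader. Written out, it has four
steps.
\begin{enumerate}
\item By the implicit function theorem, $\exp_E$ is open and locally injective.
\item The group $U$ is discrete, because $R$ and the kernel of $\exp_E$ are.
\item In the quotient topology $H$ is compact and discrete, hence finite.
\item The image of $\exp_E$ in $K_\infty/R$ is an open subgroup, hence closed,
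hence compact. The continuous bijection from $K_\infty/U$ to this image is open,
hence a homeomorphism.
\end{enumerate}
Demeslay replaces the last two steps by an exact sequence of quotients by a
neighbourhood of zero that $\exp_E$ maps isometrically onto itself. In the proof
above, what is left of the first step is the estimate \eqref{tangent} and a
geometric series. Since that series converges on all of $K_\infty$, the other
three steps come down to the finiteness of $t^{-N}R/R$. No implicit function
theorem, logarithm, discreteness of $\Lambda_E$ or comparison of quotient
topologies is used.
\end{remark}

\begin{remark}
In general $T$ is not $k[t]$-linear and $D$ is not stable under $\varphi_t$.
This does no harm, as finiteness, discreteness and co-compactness depend only on
the underlying topological groups.
\end{remark}

\section{The example of the Carlitz module}\label{Carlitz}

Take $R=k[t]$ with basis $1$, and $\varphi_t(X)=tX+X^q$. The functional equation
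gives $e_i=e_{i-1}^q/(t^{q^i}-t)$ with $e_0=1$, so $\deg e_i=-iq^i$. Hence
\begin{equation}\label{carlitzbound}
	\|x-\exp_E(x)\|\leq\|x\|/q \qquad\text{for } \|x\|\leq 1,
\end{equation}
and we may take $N=0$ in the proof of Lemma \ref{truncation}. Then $D=R$, so
that $H=0$ and $U=T^{-1}(k[t])$.

The module $U$ is free of rank one, so it is generated by any non-zero element
of least norm. Since $T$ is an isometry, $u=T^{-1}(1)$ is such an element. By
\eqref{carlitzbound} no terms are erased in forming $S(u)$, and therefore
$\exp_E(u)=T(u)=1$. This recovers the fact, noted in \cite[\S 5]{Taelman10},
that $U$ is generated by the Carlitz logarithm of $1$.

\section{The valuation of the regulator}\label{regulator}

Let $E$ and $R$ be arbitrary again. Following Taelman, let
$\Reg\in\kinf^\times$ be the determinant of a $k[t]$-basis of $U$ with respect
to one of $R$, scaled to be monic. Let $|H|\in k[t]$ be the characteristic
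polynomial of $t$ acting on $H$, and put $v=-\deg$.

The next result is \cite[Thm.~2]{Taelman10} for the Carlitz module, where it is
proved with Euler characteristics of vector bundles on the projective line. For
general $E$ it follows from the class number formula of \cite{Taelman12}. It
also follows from section \ref{proof} by keeping track of indices.

\begin{theorem}[Taelman]
The product $\Reg\cdot|H|$ has valuation zero.
\end{theorem}

\begin{proof}
Give the ball $B=\{x:\|x\|<q^{-N}\}$ Haar measure one. We have
$K_\infty=D\oplus B$, and applying $T^{-1}$ gives
$K_\infty=\exp_E^{-1}(D)\oplus B$. So $R$ has co-volume $[D:R]$ and $U$ has
co-volume $[\exp_E^{-1}(D):U]$.

Since $R\subset D$, the kernel of the surjection $D\to H$ is
$(D\cap\exp_E(K_\infty))+R$. Hence the sequence
\[
	0\longrightarrow \exp_E^{-1}(D)/U \xrightarrow{\ \exp_E\ } D/R
	\longrightarrow H\longrightarrow 0
\]
is exact, and the co-volume of $U$ is $q^{-\dim_k H}$ times that of $R$. On the
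other hand, a $\kinf$-linear automorphism $g$ of $K_\infty$ multiplies volumes
by $q^{-v(\det g)}$. Choosing $g$ with $g(R)=U$, we find
$v(\Reg)=\dim_k H=-v(|H|)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATR}
B.~Angl\`es and F.~Tavares Ribeiro.
Arithmetic of function field units.
\emph{Math. Ann.} 367 (2017), 501--579. arXiv:1506.06286.

\bibitem{CGL}
X.~Caruso, Q.~Gazda and A.~Lucas.
Class formulas for effective Anderson motives.
Preprint, 2026. arXiv:2609.17321.

\bibitem{Demeslay}
F.~Demeslay.
A class formula for $L$-series in positive characteristic.
arXiv:1412.3704.

\bibitem{Drinfeld}
V.~G. Drinfeld.
Elliptic modules.
\emph{Math. USSR-Sb.} 23 (1974), 561--592.

\bibitem{Eisenbud}
D.~Eisenbud.
\emph{Commutative algebra with a view toward algebraic geometry}.
Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Gazda}
Q.~Gazda.
A Barsotti--Weil isomorphism for Taelman units.
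Preprint, 2026. arXiv:2611.32767.

\bibitem{Poonen}
B.~Poonen.
Local height functions and the Mordell--Weil theorem for Drinfeld modules.
\emph{Compositio Math.} 97 (1995), 349--368.

\bibitem{Pugh}
C.~C. Pugh.
On a theorem of P.~Hartman.
\emph{Amer. J. Math.} 91 (1969), 363--367.

\bibitem{Serre}
J.-P. Serre.
\emph{Corps locaux}.
Hermann, Paris, 1962.

\bibitem{Taelman10}
L.~Taelman.
A Dirichlet unit theorem for Drinfeld modules.
\emph{Math. Ann.} 348 (2010), 899--907. arXiv:0910.3142.

\bibitem{Taelman12}
L.~Taelman.
Special $L$-values of Drinfeld modules.
\emph{Ann. of Math.} 175 (2012), 369--391. arXiv:1004.4304.

\end{thebibliography}

\end{document}
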